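\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\newcommand\disc{\mathrm{disc}}
\newcommand\diag{\mathrm{diag}}
\newcommand\tr{\mathrm{tr}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{Discrepancy Beyond Partial Coloring\\ Without Semidefinite Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bansal and Garg showed that a random coloring can be built under adaptively chosen linear constraints so that the discrepancy of every set satisfies a Bernstein-type bound, in which only the elements left unprotected by the constraints count towards the variance. Their algorithm solves a semidefinite program at every step. Its analysis, also in later streamlined forms, rests on SDP duality, a spectral lemma and a Freedman-type inequality.

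We give a short proof that needs none of these. Each element carries a weight, which is a running average of its own squared steps. The algorithm takes a standard random step in the allowed subspace, after rescaling the coordinates by these weights. The whole analysis consists of two elementary inequalities about the weight update and the bound $\cosh u\le e^{u^2/2}$.
\end{abstract}

\section{Introduction}

Given an $m\times n$ matrix $B=(a_{ji})$, the discrepancy problem asks for a coloring $\chi\in\{-1,1\}^n$ of the columns for which all the row sums $\sum_i a_{ji}\chi(i)$ are small. Two basic tools are available. Independent random signs give concentration for every linear function of $\chi$. Linear algebra can instead hold a limited number of chosen linear functions at zero. Many of the best algorithms in the area come from using the two together; see \cite{BN26} for a recent account.

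\paragraph{The Bansal--Garg Framework:}
The partial coloring method \cite{Beck81,Spe85,LM15} combines these tools, but it colors only a constant fraction of the elements at a time, and the errors of its $O(\log n)$ phases add up. Building on \cite{BDG16}, Bansal and Garg \cite{BG17} gave a general way to avoid this loss. A player repeatedly prescribes linear constraints, and a black box moves a fractional coloring subject to them. At the end, each set has about the discrepancy that a random coloring would give to its unprotected part.

\paragraph{Earlier proofs:}
The black box of \cite{BG17} is a random walk. At each step its covariance matrix $X$ must respect the constraints, have large trace, and satisfy
\begin{equation}
\label{eq:uvc}
X\preceq O(1)\cdot\diag(X).
\end{equation}
Such a matrix, called a Universal Vector Coloring, is found by an SDP. Its existence is proved through strong duality and a lemma on the spectrum of normalized PSD matrices. Concentration then comes from a variant of Freedman's inequality, applied to the discrepancy corrected by an energy term.

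The martingale part of this argument was simplified by Bansal \cite{Ban19}, and again, in continuous time, by Bansal and Jiang \cite{BJ26}. These are the simplest treatments we know, and both still obtain \eqref{eq:uvc} from the SDP and its dual. There are also SDP-free discrepancy algorithms, but they do a different job. The walks in \cite{LRR17,BLV22} are steered by a potential over an explicit list of rows, whereas the framework covers all $2^n$ subsets at once. The Gram--Schmidt walk \cite{BDGL19} does not accept constraints from an adaptive player.

\section{Our Results}

We give an elementary proof of the main theorem of \cite{BG17}, by replacing the inside of the black box. The game and the tail bound stay the same.

\subsection{Framework}

In round $t$ the player chooses a set $A(t)$ of elements that may move, and at most $\delta|A(t)|$ linear constraints on their movement, where $\delta<1$. For a row $j$ and a set $S$, an element of $S$ is \emph{corrupted} if in some round it may move and the constraints do not cancel its contribution. Section~\ref{sec:framework} gives the definitions and the precise statement.

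\begin{thm}[informal version]
\label{thm:main}
There is an efficient randomized black box with the following property. If row $j$ has entries in $[-1,1]$, and the corrupted part of $(j,S)$ has $\ell_2$ norm at most $\sigma$, then the final coloring satisfies
\[
\Pr\Big[\,\Big|\sum_{i\in S}a_{ji}\chi(i)\Big|\ge c\lambda(\sigma+\lambda)\Big]\le 2\exp(-\lambda^2/2)\qquad\text{for all }\lambda\ge0,
\]
where $c=O(1/(1-\delta))$.
\end{thm}

\subsection{Applications}

The $O_d(\log^d n)$ bound for Tusn\'ady's problem and the $O(\sqrt{d\log n})$ bound for the $\ell_\infty$ Steinitz problem in \cite{BG17} use the black box only through this theorem. So both can now be attained without solving any SDP. We do not discuss the separate $\ell_2$ estimate of \cite{BG17}.

\subsection{Adaptive Weights}

A standard random step in the allowed subspace has covariance at most $\gamma^2I$, where $\gamma$ is the step size. We can therefore bound the variance of any linear function by charging $\gamma^2$ to each active element. The trouble is that an element may be charged round after round while hardly moving, as happens when the constraints tie many elements together. Condition \eqref{eq:uvc} rules this out in every single round. Our observation is that it only has to be ruled out on average over time, and that a feedback rule achieves this.

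We give element $i$ a weight $p(i)\in(0,1]$ and rescale its coordinate by $\sqrt{p(i)}$, so that its charge becomes $\gamma^2p(i)$. After it moves by $y(i)$, we set
\[
p(i)\ \leftarrow\ (1-\rho)\big(p(i)+(1-p(i))\,y(i)^2\big),
\]
where $\rho$ is a small constant times $\gamma^2$. The weight decays at rate $\rho$ and is replenished only by actual movement. So the total charge of an element is paid for by its movement, and this gives concentration. On the other hand, the allowed subspace has large dimension, so the weights cannot all decay together. This gives termination.

\paragraph{Relation to earlier ideas.}
The random step in a subspace is that of Lovett and Meka \cite{LM15}. Adding an energy term for the corrupted elements to the discrepancy is due to \cite{BDG16,BG17}. Balancing a subspace by diagonal rescaling is familiar from Forster's transform \cite{For02} and Lewis weights \cite{CP15}, and our update resembles the GARCH variance recursion \cite{Bol86}. A budget that evolves as a separate variable also appears, in a different form, in a recent walk for the Matrix Spencer problem \cite{Ban26}. What is new here, to our knowledge, is the weight rule and its use in place of \eqref{eq:uvc}.

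\subsection{Organisation of the Paper}

Section~\ref{sec:framework} states Theorem~\ref{thm:main} formally. Section~\ref{sec:walk} describes the algorithm and analyzes one round, and Section~\ref{sec:proof} completes the proof. The appendices are not needed for the proof. Appendix A justifies the way the theorem is stated. Appendix B shows that the same bound holds for the original SDP-based black box, again without duality.

\section{Framework}
\label{sec:framework}

We recall the setting of \cite{BG17}. Fix $\delta\in[0,1)$ and let $\epsilon=1-\delta$. For a row $j$ of $B$ and a set $S\subseteq[n]$, write $\disc(x,j,S)=\sum_{i\in S}a_{ji}x(i)$. The game maintains a fractional coloring $x_t\in[-1,1]^n$, with $x_0=0$. An element $i$ is \emph{alive} in round $t$ if $|x_{t-1}(i)|<1-1/n$, and \emph{frozen} otherwise.

\paragraph{Game View:}
In round $t$, the player picks a nonempty set $A(t)$ of alive elements and vectors $w_1,\dots,w_\ell$ supported on $A(t)$, with $\ell\le\delta|A(t)|$. These choices may depend on the entire history. The black box answers with a vector $y_t$ that is supported on $A(t)$ and orthogonal to every $w_k$, and we set $x_t=x_{t-1}+y_t$. Once all elements are frozen, any further rounds are idle, with $A(t)=\emptyset$. The output $\chi$ is the vector of signs of the last fractional coloring, where a zero is rounded to $1$.

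\paragraph{Protection and Corruption:}
Fix a pair $(j,S)$. Along with the constraints of round $t$, the player may name a set $S'\subseteq S\cap A(t)$ and a set $H\subseteq[\ell]$ of constraints supported in $S$, such that $\sum_{k\in H}w_k$ equals $a_{ji}$ at each $i\in S'$ and vanishes elsewhere. The choice $S'=H=\emptyset$ is always allowed. The elements of
\[
U_t=(S\cap A(t))\setminus S'
\]
are \emph{unprotected} in round $t$. The set of \emph{corrupted} elements is $C_{j,S}=\bigcup_t U_t$.

We also allow the relaxation noted in \cite{BG17}: for a fixed $K\ge1$, the entry of $\sum_{k\in H}w_k$ at an element $i\in U_t$ may be nonzero, with absolute value at most $(K-1)|a_{ji}|$. The basic game is the case $K=1$.

\begin{mainthm}
Let $c=65K^2/\epsilon$. There is a randomized black box that plays $O(n^4/\epsilon^2)$ rounds, uses $O(n^3)$ operations per round, and has the following guarantee against every player. For every matrix $B$ with $|a_{ji}|\le1$, every row $j$, every $S\subseteq[n]$ and all $\lambda,\sigma\ge0$,
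\begin{equation}
\label{eq:main}
\Pr\Big[\,|\disc(\chi,j,S)|\ge c\lambda(\sigma+\lambda)\ \text{ and }\sum_{i\in C_{j,S}}a_{ji}^2\le\sigma^2\Big]\le2\exp(-\lambda^2/2).
\end{equation}
\end{mainthm}

Operations are exact real arithmetic and square roots, just as \cite{BG17} works with exact SDP solutions.

\begin{rem}
\label{rem:sigma}
In \cite{BG17} the bound is written with $(\sum_{i\in C_{j,S}}a_{ji}^2)^{1/2}$ in place of $\sigma$. The proof there treats this quantity as a fixed number, and the applications replace it by a fixed upper bound. Both uses are special cases of \eqref{eq:main}. If it is instead read as a random threshold, the inequality is false for every black box that finishes the game; see Appendix A.
\end{rem}

\paragraph{Application to the Beck--Fiala problem:}
We recall an example from \cite{BG17}. Consider $m$ sets, with each element in at most $k$ of them. The player activates all alive elements, and constrains the sum over each set that has more than $2k$ of them. By double counting we may take $\delta=1/2$. A set is fully protected until at most $2k$ of its elements are alive, so $\sigma^2=2k$ works. Taking $\lambda^2=2\ln(4m)$ gives discrepancy $O(\sqrt{k\log m}+\log m)$ with probability at least $1/2$.

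\section{The Weighted Walk}
\label{sec:walk}

Set
\[
\gamma=n^{-3/2},\qquad \rho=\epsilon\gamma^2/8,\qquad T=\lceil 36n/(\epsilon\gamma)^2\rceil .
\]
Within a round we drop the time index. Thus $A=A(t)$ and $y=y_t$, while $x,p$ denote values before the round and $x',p'$ values after it.

\medskip
\noindent{\bf Algorithm:}
Start with $x(i)=0$ and $p(i)=1$ for all $i$. In each round $t=1,\dots,T$, do the following.
\begin{enumerate}
\item Find an orthonormal basis $q_1,\dots,q_d$ of the subspace
\[
\Big\{z\in\R^n:\ z\text{ is supported on }A,\quad \sum_i w_k(i)\sqrt{p(i)}\,z(i)=0\text{ for all }k\in[\ell]\Big\}.
\]
\item Let $z=\gamma(r_1q_1+\dots+r_dq_d)$, where $r_1,\dots,r_d$ are independent uniform signs.
\item For each $i\in A$, let $y(i)=\sqrt{p(i)}\,z(i)$, and set
\[
x'(i)=x(i)+y(i),\qquad p'(i)=(1-\rho)\big(p(i)+(1-p(i))\,y(i)^2\big).
\]
Outside $A$, let $y(i)=0$ and leave $x(i)$ and $p(i)$ unchanged.
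\end{enumerate}

By construction $y$ satisfies the player's constraints, and Gram--Schmidt implements a round in $O(n^3)$ operations. As $\epsilon|A|\le d\le n$, we have
\begin{equation}
\label{eq:z}
\epsilon\gamma^2|A|\ \le\ \|z\|_2^2=\gamma^2d\ \le\ 1/n^2 .
\end{equation}
By induction, $|y(i)|\le1/n$, the weights stay in $(0,1]$, and $x$ stays in $[-1,1]^n$.

We track two quantities, the \emph{energy} of an element and a global \emph{potential}:
\[
h(i)=1+x(i)^2-p(i),\qquad\qquad \Phi=\sum_{i=1}^n\big(x(i)^2+2\ln p(i)\big).
\]
Both start at $0$, and at all times $0\le h(i)\le2$ and $\Phi\le n$. Let $\E_{t-1}$ denote expectation conditioned on everything that precedes the signs of round $t$, including the player's choices in that round.

\begin{lemma}
\label{lem:step}
In every round the following hold.
\begin{enumerate}[i)]
\item $\E_{t-1}\,e^{\ip{v}{y}}\le\exp\big(\frac{\gamma^2}{2}\sum_{i\in A}p(i)v(i)^2\big)$ for every $v\in\R^n$ chosen before the signs.
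\item $h'(i)-h(i)\ge2x(i)y(i)+\rho\,p(i)$ for every $i\in A$.
\item $\Phi'-\Phi\ge2\ip{x}{y}+\epsilon\gamma^2|A|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $\tilde v(i)=\sqrt{p(i)}\,v(i)$ on $A$ and $\tilde v(i)=0$ elsewhere. Then $\ip{v}{y}=\gamma\sum_l r_l\ip{\tilde v}{q_l}$. Since $\cosh u\le e^{u^2/2}$ and the $q_l$ are orthonormal,
\[
\E_{t-1}\,e^{\ip{v}{y}}=\prod_{l=1}^d\cosh\big(\gamma\ip{\tilde v}{q_l}\big)\le\exp\big(\gamma^2\|\tilde v\|_2^2/2\big).
\]

ii) We have $x'(i)^2-x(i)^2=2x(i)y(i)+y(i)^2$ and $p'(i)-p(i)\le y(i)^2-\rho\,p(i)$. Subtract the second from the first.

iii) For $i\in A$, substituting $y(i)^2=p(i)z(i)^2$ in the update gives
\[
p'(i)/p(i)=(1-\rho)(1+u),\qquad\text{where } u=(1-p(i))z(i)^2=z(i)^2-y(i)^2\in[0,1].
\]
As $2\ln(1+u)\ge u$ and $\ln(1-\rho)\ge-2\rho$, the term $2\ln p(i)$ increases by at least $z(i)^2-y(i)^2-4\rho$. Adding the change in $x(i)^2$ cancels $y(i)^2$. Summing over $A$,
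\[
\Phi'-\Phi\ge2\ip{x}{y}+\|z\|_2^2-4\rho|A|.
\]
Now use \eqref{eq:z} and $4\rho=\epsilon\gamma^2/2$.
\end{proof}

\section{Proof of the Framework}
\label{sec:proof}

In parts ii) and iii) of Lemma~\ref{lem:step}, the only random term on the right is linear in $y$, and part i) controls such terms. We use this once for the running time and once for the discrepancy.

\subsection*{Bounding the number of rounds}

\begin{lemma}
\label{lem:terminate}
With probability at least $1-e^{-n}$, all elements are frozen after round $T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step} iii), and then i) with $v=-\epsilon x/4$,
\[
\E_{t-1}\,e^{-\epsilon(\Phi'-\Phi)/8}\le\exp\Big(\frac{\epsilon^2\gamma^2|A|}{32}-\frac{\epsilon^2\gamma^2|A|}{16}\Big)=\exp\Big(-\frac{\epsilon^2\gamma^2|A|}{32}\Big).
\]
Iterating over the rounds gives
\[
\E\exp\Big(\frac{\epsilon^2\gamma^2}{32}\sum_{t\le T}|A(t)|-\frac{\epsilon}{8}\Phi_T\Big)\le1 .
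\]
If some element is still alive at the end, then no round was idle, and the exponent is at least $36n/32-n/8=n$. Markov's inequality gives the claim.
\end{proof}

\subsection*{Bounding the discrepancy}

Fix $(j,S)$. Let $a(i)=a_{ji}$ for $i\in S$ and $a(i)=0$ otherwise, so that $\disc(x,j,S)=\ip{a}{x}$. Let
\[
V=\sum_{i\in C_{j,S}}a(i)^2\qquad\text{and}\qquad L=32K^2/\epsilon .
\]

\begin{lemma}
\label{lem:mgf}
If $|\theta|\le1/L$, then $\E\exp\big(\theta\ip{a}{x_T}-L\theta^2V\big)\le1$.
\end{lemma}

\begin{proof}
Let $C_t=U_1\cup\dots\cup U_t$ and $\mu=L\theta^2/2$, and note that $2\mu\le|\theta|$. Define
\[
Y_t=\theta\ip{a}{x_t}-\mu\sum_{i\in C_t}a(i)^2h_t(i).
\]
Then $Y_0=0$, and $Y_T\ge\theta\ip{a}{x_T}-L\theta^2V$ because $h\le2$. So it suffices to show that $\E_{t-1}\,e^{Y_t-Y_{t-1}}\le1$ for each $t$.

Consider round $t$, and let $I=C_t\cap A$. Let $b$ be the restriction of $a$ to $A$, minus $\sum_{k\in H}w_k$. As $y$ obeys the constraints, $\ip{a}{y}=\ip{b}{y}$. By the definition of protection, $b$ is supported on $U_t\subseteq I$, and $|b(i)|\le K|a(i)|$.

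Since $h\ge0$, replacing $C_{t-1}$ by $C_t$ in $Y_{t-1}$ can only decrease it. Together with Lemma~\ref{lem:step} ii), this gives
\begin{equation}
\label{eq:incr}
Y_t-Y_{t-1}\ \le\ \theta\ip{b}{y}-\mu\sum_{i\in I}a(i)^2\big(h'(i)-h(i)\big)\ \le\ \ip{v}{y}-\mu\rho\sum_{i\in I}a(i)^2p(i),
\end{equation}
where $v(i)=\theta b(i)-2\mu a(i)^2x(i)$ for $i\in I$, and $v(i)=0$ otherwise. Both $I$ and $v$ are determined before the signs are drawn. Using $|a(i)|,|x(i)|\le1$ and $2\mu\le|\theta|$, we get $|v(i)|\le2K|\theta|\,|a(i)|$. So by Lemma~\ref{lem:step} i),
\[
\E_{t-1}\,e^{Y_t-Y_{t-1}}\le\exp\Big(\big(2K^2\theta^2\gamma^2-\mu\rho\big)\sum_{i\in I}a(i)^2p(i)\Big)=1,
\]
as $\mu\rho=(16K^2\theta^2/\epsilon)(\epsilon\gamma^2/8)=2K^2\theta^2\gamma^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $1\le\lambda\le\sqrt n$. For smaller $\lambda$ the right side of \eqref{eq:main} exceeds $1$, and for larger $\lambda$ the event is empty because $|\ip{a}{\chi}|\le n$.

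Let $\theta=\lambda/(L(\sigma+\lambda))$, which is at most $1/L$. If $V\le\sigma^2$ and $\ip{a}{x_T}\ge2L\lambda(\sigma+\lambda)$, then
\[
\theta\ip{a}{x_T}-L\theta^2V\ge2\lambda^2-\lambda^2/L\ge\lambda^2 .
\]
By Lemma~\ref{lem:mgf} and Markov's inequality, this has probability at most $e^{-\lambda^2}$. The lower tail is the same, with $-\theta$ in place of $\theta$.

If all elements are frozen, then rounding $x_T$ to $\chi$ changes each coordinate by at most $1/n$, and so changes the discrepancy by at most $1\le\lambda(\sigma+\lambda)$. As $c\ge2L+1$, Lemma~\ref{lem:terminate} now bounds the probability in \eqref{eq:main} by
\[
2e^{-\lambda^2}+e^{-n}\le3e^{-\lambda^2}\le2e^{-\lambda^2/2}.\qedhere
\]
\end{proof}

\section*{Appendix A: Why $\sigma$ Must Be Fixed}

We justify Remark~\ref{rem:sigma}. Fix any constant $c$ and any black box that freezes all elements with probability $1-o(1)$. Let $\delta=1/2$ and $\lambda=2$, and let $B$ be a single row of ones. The player secretly draws uniform signs $s_1,\dots,s_n$, and we let $S^{\pm}=\{i:s_i=\pm1\}$.

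The player activates the elements $1,2,\dots$ one at a time, without constraints, each until it freezes. This phase stops at the first $k$ with
\[
\Big|\sum_{i\le k}s_i\chi(i)\Big|\ge4c\big(\sqrt{k+1}+2\big)+2 .
\]
The sign $s_i$ is independent of everything the box sees until $i$ freezes, so these sums form a simple random walk. By the law of the iterated logarithm, such a $k\le n$ exists with probability $1-o(1)$.

The player then pairs up the remaining elements within $S^+$ and within $S^-$, leaving at most one over in each. Each pair $\{i,i'\}$ is activated in turn under the constraint $y(i)+y(i')=0$, so it is protected and receives opposite colors. The leftover elements are activated last.

Each of $S^+$ and $S^-$ has at most $k+1$ corrupted elements, and their signed discrepancies differ by at least $4c(\sqrt{k+1}+2)$. Hence one of the two sets $S$ has $|\disc(\chi,1,S)|\ge c\lambda(|C_{1,S}|^{1/2}+\lambda)$. By averaging, there are a fixed $s$ and a fixed $S\in\{S^+,S^-\}$ for which this has probability at least $1/2-o(1)$. For large $n$ this exceeds $2e^{-\lambda^2/2}=2e^{-2}$.

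\section*{Appendix B: The Original Black Box}

For completeness, we show that \eqref{eq:main} also holds for the walk of \cite{BG17}, run until all elements are frozen. We first recover the existence of Universal Vector Colorings, by looking for weights that are stationary.

\begin{lemma}
\label{lem:fixed}
If $W\subseteq\R^n$ is a subspace of dimension $d\ge1$, then there is a PSD matrix $X\ne0$ with range in $W$ and $X\preceq(n/d)\,\diag(X)$.
\end{lemma}

\begin{proof}
Let the columns of $R$ be a basis of $W$. For a positive vector $p$, let $D=\diag(p)$ and $X(p)=R(R^{\top}D^{-1}R)^{-1}R^{\top}$. Then $D^{-1/2}X(p)D^{-1/2}$ is an orthogonal projection of rank $d$. So $X(p)\preceq D$ and $\sum_iX(p)_{ii}/p(i)=d$.

Fix $\eta>0$ and let $\kappa(p)=\tr X(p)+n\eta$. The continuous map $p\mapsto\big((X(p)_{ii}+\eta)/\kappa(p)\big)_i$ sends the simplex $\{p:\sum_ip(i)=1,\ p(i)\ge\eta/(1+n\eta)\}$ into itself. By Brouwer's theorem it has a fixed point, at which $\kappa\,p(i)=X_{ii}+\eta$ for all $i$. Dividing by $p(i)$ and summing gives $\kappa\ge d/n$. Therefore
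\[
X\preceq D\preceq(n/d)\big(\diag(X)+\eta I_n\big)\qquad\text{and}\qquad d/n-n\eta\le\tr X\le1 .
\]
Take a limit point of these matrices as $\eta\to0$.
\end{proof}

\begin{thm}[Universal Vector Colorings, \cite{BG17}]
\label{thm:uvc}
Let $W\subseteq\R^n$ have dimension at least $\epsilon n$, and let $0<\beta<\epsilon$. There is a PSD matrix $X$ with range in $W$ such that $X\preceq\diag(X)/\beta$, all $X_{ii}\le1$, and $\tr X\ge(\epsilon-\beta)n$.
\end{thm}

\begin{proof}
Let $X$ maximize the trace subject to the other conditions, which is an SDP with a compact feasible set. Let $F=\{i:X_{ii}=1\}$. If $|F|<(\epsilon-\beta)n$, then the vectors of $W$ that vanish on $F$ form a subspace of dimension more than $\beta n$. Apply Lemma~\ref{lem:fixed} to this subspace. Adding a small multiple of the resulting matrix to $X$ preserves feasibility and increases the trace, a contradiction.
\end{proof}

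In each round, the walk of \cite{BG17} applies Theorem~\ref{thm:uvc} in $\R^A$, with $W$ the orthogonal complement of the constraints and $\beta=\epsilon/2$. It writes $X_{ii'}=\ip{u_i}{u_{i'}}$ and moves by $y(i)=\gamma\ip{r}{u_i}$, where $r$ is a uniform sign vector. Any $\gamma\le n^{-3/2}$ will do here, and then $|y(i)|\le1/n$. Each non-idle round increases $\|x\|_2^2$ by at least $\epsilon\gamma^2/2$ in expectation, so the expected number of rounds is at most $2n/(\epsilon\gamma^2)$. Moreover, the bound on $\cosh$ gives
\[
\E_{t-1}\,e^{\ip{v}{y}}\le\exp\big(\gamma^2v^{\top}Xv/2\big)\le\exp\Big(\frac1\epsilon\sum_iv(i)^2\,\E_{t-1}\,y(i)^2\Big).
\]

Now follow the proof of Lemma~\ref{lem:mgf} with $h(i)=x(i)^2$. With the same $v$, inequality \eqref{eq:incr} becomes
\[
Y_t-Y_{t-1}\le\ip{v}{y}-\mu Q,\qquad\text{where } Q=\sum_{i\in I}a(i)^2y(i)^2\le1 .
\]
Since $|v(i)|\le2K|\theta|\,|a(i)|$ and $\mu=16K^2\theta^2/\epsilon$, we have $\E_{t-1}\,e^{2\ip{v}{y}}\le\exp(\mu\,\E_{t-1}Q)$. Since $2\mu Q\le1$ and $e^{-u}\le1-u/2$ on $[0,1]$, we also have $\E_{t-1}\,e^{-2\mu Q}\le\exp(-\mu\,\E_{t-1}Q)$. By Cauchy--Schwarz, $\E_{t-1}\,e^{Y_t-Y_{t-1}}\le1$. Fatou's lemma then gives Lemma~\ref{lem:mgf} for the final fractional coloring, and \eqref{eq:main} follows as in Section~\ref{sec:proof}.

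\end{document}
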